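\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ud}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\eps}{\varepsilon}
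\newcommand{\bS}{\overline\Sigma}
\newcommand{\toP}{\xrightarrow[t\to\infty]{\mathrm{prob.}}}
\newcommand{\tod}{\xrightarrow[t\to\infty]{\mathrm{dist.}}}
\DeclareMathOperator{\hull}{hull}
\allowdisplaybreaks

\title[The convex hull of branching Brownian motion]{Fluctuations for diameter, perimeter and volume of the convex hull of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the convex hull of branching Brownian motion in $\R^d$, for every $d\ge2$. To first order the hull is a ball, so all pairs of opposite directions compete for the diameter. We prove that the diameter at time $t$, centred by
$2\sqrt2\,t+\frac{d-7}{2\sqrt2}\log t+\frac1{\sqrt2}\log\log t$,
converges in law to a randomly shifted Gumbel variable. The shift is given explicitly by $\int Z(\theta)Z(-\theta)\,\ud\theta$, where $Z(\theta)$ is the limit of the derivative martingale in direction $\theta$. The fluctuations of the perimeter, the volume and all other intrinsic volumes are given by the single variable $\int\log Z(\theta)\,\ud\theta$. The number of facets is asymptotic to the deterministic quantity $2^dd^{-1/2}(\pi t)^{(d-1)/2}$. The results on diameter and intrinsic volumes also hold for the hull of the trajectories. The proofs approximate the hull by that of a conditionally independent family of points.
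\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convex hulls of branching populations}

We study the shape of a large population of dependent random walkers. One particle starts at the origin of $\R^d$, $d\ge2$, and moves as a standard Brownian motion. At rate $1$ it splits into two particles, which continue independently under the same rules. This is \emph{branching Brownian motion} (BBM). Write $\cN_t$ for the set of particles alive at time $t$, $X_u(r)$ for the position at time $r$ of $u$ or its ancestor, and $(\cF_t)$ for the natural filtration. Our object is the polytope
\[
\cH_t:=\hull\{X_u(t):u\in\cN_t\}.
\]
By the shape theorem of Biggins~\cite{biggins}, $t^{-1}\cH_t$ converges to the ball of radius $\sqrt2$. We identify the fluctuations about this law of large numbers.

Let $\Sp$ be the unit sphere, $\ud\theta$ its surface measure and $\sigma$ the uniform probability measure on it. Let $Z(\theta)$ be the limit of the derivative martingale in direction $\theta\in\Sp$, and let $C_*$ be the one-dimensional tail constant; both are recalled in \S\ref{sec:known}. Set
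\[
m_t:=\sqrt2\,t-\tfrac3{2\sqrt2}\log t .
\]

For the diameter $D_t$ of $\cH_t$, Theorem~\ref{thm:diam} states that
\begin{equation}\label{eq:intro-diam}
D_t-2m_t-\frac{d-1}{2\sqrt2}\log t-\frac1{\sqrt2}\log\log t\tod\frac{\mathsf G+\log\cZ}{\sqrt2},
\end{equation}
where $\mathsf G$ is a standard Gumbel variable independent of
\begin{equation}\label{eq:cZ}
\cZ:=\frac{d-1}4\Big(\frac2\pi\Big)^{(d-1)/2}C_*^2\int_\Sp Z(\theta)Z(-\theta)\,\ud\theta .
\end{equation}

For $1\le k\le d$, let $r_k(t)$ be the radius of the ball that has the same $k$th intrinsic volume as $\cH_t$. With $\gamma$ denoting Euler's constant, Theorem~\ref{thm:vol} states that
\begin{equation}\label{eq:intro-vol}
r_k(t)-m_t\toP\frac1{\sqrt2}\Big(\Xi+\gamma-\sum_{j=2}^k\frac1j\Big),
\qquad \Xi:=\int_\Sp\log\big(C_*Z(\theta)\big)\,\sigma(\ud\theta).
\end{equation}

For the number $f_{d-1}(\cH_t)$ of facets, Theorem~\ref{thm:facets} gives a deterministic limit:
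\begin{equation}\label{eq:intro-facets}
\frac{f_{d-1}(\cH_t)}{t^{(d-1)/2}}\toP\frac{2^d\pi^{(d-1)/2}}{\sqrt d}.
\end{equation}

Convex hulls of several random paths are used to model the territory of a group of animals~\cite{rmc}. Cygan, Kralj, Sandri\'c, \v Sebek, Wade and Wong~\cite{ckssww} found the limit laws of diameter and perimeter for a fixed number of independent planar random walks. There the limit shape is a polygon, the diameter is decided by a competition among finitely many chords, and the perimeter is analysed through Cauchy's formula. That paper is our starting point, and it mentions higher dimensions and dependent walks as further directions. BBM is the basic model in which the group also reproduces. Its convex hull was proposed by Dumonteil, Majumdar, Rosso and Zoia~\cite{dmrz} as a measure of the extent of an epidemic, and they studied the mean perimeter and area. To our knowledge, \eqref{eq:intro-diam}, \eqref{eq:intro-vol} and~\eqref{eq:intro-facets} are new in every dimension $d\ge2$.

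\subsection{Limit theorems for one direction and for the radius}\label{sec:known}

The support function of $\cH_t$ is $h_t(\xi):=\max_{u\in\cN_t}\xi^\top X_u(t)$, $\xi\in\R^d$. For fixed $\theta\in\Sp$, $h_t(\theta)$ is the maximum of a one-dimensional BBM. Define
\[
z_u^\theta(t):=\sqrt2\,t-\theta^\top X_u(t),\qquad
Z_t(\theta):=\sum_{u\in\cN_t}z^\theta_u(t)\,\re^{-\sqrt2z_u^\theta(t)} .
\]
By the work of Bramson~\cite{bramson} and Lalley and Sellke~\cite{ls}, $Z_t(\theta)\to Z(\theta)\in(0,\infty)$, a.s., and there is a constant $C_*\in(0,\infty)$ such that
\[
h_t(\theta)-m_t\tod\frac{\mathsf G+\log(C_*Z(\theta))}{\sqrt2}.
\]
To have a jointly measurable version, we define $Z(\theta)$ as the limit superior along integer times. Stasi\'nski, Berestycki and Mallein~\cite{sbm} studied $Z$ as a random function on the sphere.

The closest earlier work concerns the radius $R_t:=\max_u\|X_u(t)\|$. Mallein~\cite{mallein} proved that $R_t-m_t-\frac{d-1}{2\sqrt2}\log t$ is tight, and Kim, Lubetzky and Zeitouni~\cite{klz} proved that it converges in law. The particles whose norm is within $O(1)$ of $R_t$ are described in~\cite{bklmz}, and the front around them in~\cite{kz}. These particles determine none of our three quantities. For instance, \eqref{eq:intro-diam} shows that $2R_t-D_t$ grows like $\frac{d-1}{2\sqrt2}\log t$. We therefore need the particles at all heights between $m_t$ and $R_t$, in all directions.

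\subsection{Independent particles}

It is instructive to compare with $N\approx\re^t$ independent Brownian particles. Their diameter was treated by Matthews and Rukhin~\cite{mr}, whose centring contains a term $\log\log\log N$. This corresponds to our $\log\log t$. The expected number of facets was found by R\'enyi and Sulanke~\cite{rs} and Raynaud~\cite{raynaud}, and it has the same asymptotics as~\eqref{eq:intro-facets}, including the constant. Local limits of the boundary appear in~\cite{eg,cy}. Thus branching moves the boundary by a logarithmic amount and adds a random shift depending on the direction, but it does not change the number of facets to first order.

\subsection{Overview of results}

\subsubsection*{One-dimensional estimates}
We condition on the population at time $s=t-t^{1/4}$. In \S\ref{sec:one} we show that the conditional mean number of families that reach $m_t$ in direction $\theta$ converges to $C_*Z(\theta)$. We also prove uniform integrability, on an event of high probability, for the product of these quantities in two opposite directions.

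\subsubsection*{Approximation of the convex hull}
A sphere of radius of order $t$ is flat, up to $O(1)$, over distances of order $\sqrt t$. A family founded at time $s$ is much smaller than that, and so it can be replaced by a single point. Theorem~\ref{thm:approx} makes this precise, uniformly over directions. Given $\cF_s$, the resulting points are independent and their heights have asymptotically exponential tails.

\subsubsection*{The diameter}
In \S\ref{sec:diam} we apply Poisson approximation to nearly antipodal pairs of these points. The conditional mean is a double sum over the population. A Gaussian convolution identity turns it into an integral over $\theta$ of the product studied in \S\ref{sec:one}.

\subsubsection*{Intrinsic volumes and facets}
In \S\ref{sec:vol} we find the limit of $h_t$ on the angular scale $t^{-1/2}$ and average it over the sphere. This gives~\eqref{eq:intro-vol} and the lower bound in~\eqref{eq:intro-facets}. The upper bound, in \S\ref{sec:facets}, needs a separate argument, because small facets inside one family are invisible in the local limit.

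\begin{remarks}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The hulls in~\cite{ckssww,dmrz} are generated by whole trajectories. Appendix~\ref{sec:traj} proves~\eqref{eq:intro-diam} and~\eqref{eq:intro-vol} for that hull, with another constant in place of $C_*$.
\item The facts about BBM that we quote are one-dimensional, and are listed in \S\ref{sec:one-result}. Conditioning shortly before time $t$ is an established device, see~\cite{abk2,klz}. Restoring integrability on the sphere by a slowly growing barrier is an idea from~\cite{mallein,sbm}.
\item We use isotropy and the independence of orthogonal coordinates throughout. Branching random walks with general increments are not covered.
\end{enumerate}
\end{remarks}

\subsection{The planar case}

Table~\ref{table} collects the results for $d=2$, where $L_t$ and $A_t$ are the perimeter and area of $\cH_t$. The variable $\Xi$ cancels in the isoperimetric deficit, so that $t^{-1}(L_t^2-4\pi A_t)\to4\pi^2$ in probability.

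\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
Quantity & Limit & Convergence\\
\midrule
$D_t-2\sqrt2\,t+\frac5{2\sqrt2}\log t-\frac1{\sqrt2}\log\log t$ & $(\mathsf G+\log\cZ)/\sqrt2$ & in law\\
$L_t-2\pi m_t$ & $\sqrt2\,\pi(\Xi+\gamma)$ & in probability\\
$(A_t-\pi m_t^2)/t$ & $2\pi(\Xi+\gamma-\frac12)$ & in probability\\
$(\text{number of vertices})/\sqrt t$ & $\sqrt{8\pi}$ & in probability\\
\bottomrule
\end{tabular}
\medskip
\caption{The convex hull of planar BBM.}\label{table}
\end{table}

\section{One-dimensional results related to the Bramson limit theorem}\label{sec:one}

\subsection{Notation and main result}\label{sec:one-result}

Throughout the paper,
\[
\ell:=t^{1/4},\qquad s:=t-\ell,\qquad K:=(\log t)^{3/2},\qquad n:=t^{(d-1)/2}.
\]
Asymptotic notation refers to $t\to\infty$, and $c,C$ are positive constants that may change from line to line. We write $w\succeq u$ if $w$ descends from $u$, and $B$ denotes a standard Brownian motion. A family $(U_t)$ of non-negative variables is called uniformly integrable if $\lim_{R\to\infty}\limsup_{t\to\infty}\E[U_t;U_t>R]=0$.

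In this section the BBM is one-dimensional. Its positions are $x_u(r)$, its \emph{depths} are $z_u(r):=\sqrt2r-x_u(r)$, its maximum is $M_t$, and its derivative martingale is $Z_t$. Put $W_t:=\sum_{u\in\cN_t}\re^{-\sqrt2z_u(t)}$. The many-to-one formula and Girsanov's theorem give, for $F\ge0$,
\begin{equation}\label{eq:mto}
\E\sum_{u\in\cN_T}\re^{-\sqrt2z_u(T)}F\big((z_u(r))_{r\le T}\big)=\E F\big((B_r)_{r\le T}\big).
\end{equation}
We use the following known results.

\begin{description}[itemsep=3pt]
\item[(K1)] (\cite{bramson,ls}.) Almost surely, $\min_uz_u(t)\to\infty$, $W_t\to0$ and $Z_t\to Z\in(0,\infty)$. For each $x\in\R$,
\[
\lim_{L\to\infty}\lim_{t\to\infty}\P(M_t\le m_t+x\mid\cF_L)=\exp\big(-C_*Z\re^{-\sqrt2x}\big),\quad\text{a.s.}
\]
Moreover, $1-\E\exp(-C_*Z\re^{-\sqrt2x})\sim C_*x\re^{-\sqrt2x}$ as $x\to\infty$.

\item[(K2)] For all $t\ge1$ and $x\in\R$ (see~\cite[Corollary~10]{abk1}),
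\begin{equation}\label{eq:tail-upper}
\P(M_t>m_t+x)\le C(1+x^+)\exp\big(-\sqrt2x-(x^+)^2/(4t)\big).
\end{equation}
Uniformly for $x/\sqrt t$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:tail-sharp}
\P(M_t>m_t+x)\sim C_*\,x\exp\big(-\sqrt2x-x^2/(2t)\big).
\end{equation}
This is the form taken in that range by Bramson's two-sided estimate for the F--KPP equation~\cite[Proposition~8.3]{bramson}; see also~\cite[\S4]{abk2}.

\item[(K3)] (\cite{kyprianou}.) For $a>0$, the process
\[
Z_t^{[a]}:=\sum_{u\in\cN_t}(z_u(t)+a)\re^{-\sqrt2z_u(t)}\1\Big\{\min_{r\le t}z_u(r)>-a\Big\}
\]
is a martingale that converges a.s.\ and in $L^1$ to a limit $Z^{[a]}$ of mean $a$.
\end{description}

Let $\psi(y):=C_*y^+\re^{-y^2/2}$ and $\bar\psi(y):=\re^{-y^+}$. Define the weights, which depend on $t$,
\[
q(z):=t^{3/2}\ell^{-1}\re^{-\sqrt2z}\psi(z/\sqrt\ell),\qquad
\bar q(z):=t^{3/2}\ell^{-1}\re^{-\sqrt2z}\bar\psi(z/\sqrt\ell).
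\]
The weight $\bar q$ will absorb all error terms. Clearly $q\le C\bar q$, and $q(z)\le C\re^{-\ell/4}\bar q(z)$ for $z\ge\ell$. Uniformly in $z\in\R$ and $|x|\le\log^3t$,
\begin{equation}\label{eq:shift}
\re^{\sqrt2x}q(z+x)=q(z)+o(\bar q(z)),\qquad \re^{\sqrt2x}\bar q(z+x)\sim\bar q(z).
\end{equation}
The next lemma evaluates the probability that a particle at depth $z$ at time $s$ has a descendant above $m_t+x$ at time $t$.

\begin{lemma}\label{lem:tail}
Uniformly in $z\in\R$ and $|x|\le\log^2t$,
\[
\P\big(\sqrt2s-z+M_\ell>m_t+x\big)=\re^{-\sqrt2x}\big(q(z)+o(\bar q(z))\big).
\]
\end{lemma}

\begin{proof}
The event is $\{M_\ell>m_\ell+x'\}$, where $x'=z+x-\frac3{2\sqrt2}\log(t/\ell)$. Put $y=x'/\sqrt\ell$. We claim that, uniformly in $y\in\R$,
\[
\ell^{-1/2}\re^{\sqrt2x'}\P(M_\ell>m_\ell+x')=\psi(y)+o(\bar\psi(y)).
\]
For $\eps\le y\le1/\eps$ this is~\eqref{eq:tail-sharp}. By~\eqref{eq:tail-upper}, the left side and $\psi(y)$ are both at most $C(\eps+\ell^{-1/2})$ when $y<\eps$, and at most $Cy\re^{-y^2/4}$ when $y>1/\eps$. Letting $\eps\to0$ proves the claim. The lemma now follows from~\eqref{eq:shift}.
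\end{proof}

Set
\[
\Sigma_t:=\sum_{w\in\cN_s}q(z_w(s)),\qquad\bS_t:=\sum_{w\in\cN_s}\bar q(z_w(s)).
\]
Let $\Sigma_t^u$ be the part of $\Sigma_t$ coming from the descendants of $u$. Let $\Sigma_t^-,\bS_t^-$ be the corresponding sums for the reflected process $(-x_u)$. Finally, for $A\ge1$, define
\[
E_A:=\big\{|x_u(r)|\le\sqrt2r+A+d\log(1+r)\text{ for all }r\ge0,\ u\in\cN_r\big\}.
\]

\begin{theorem}\label{thm:one}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item In probability, $\Sigma_t\to C_*Z$ and $\max_w\bar q(z_w(s))\to0$. Also $\bS_t=O_\P(1)$.
\item For each $\eps>0$, $\lim_{L\to\infty}\limsup_{t\to\infty}\P\big(\sum_{u\in\cN_L}(\Sigma_t^u)^2>\eps\big)=0$.
\item For each $A\ge1$, we have $\limsup_t\E[\bS_t\bS_t^-;E_A]<\infty$, and $\Sigma_t\Sigma_t^-\1_{E_A}$ is uniformly integrable.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

By the reflection principle, for $a>0$ and $z>-a$,
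\begin{equation}\label{eq:killed}
\P\Big(B_T\in\ud z,\ \min_{[0,T]}B>-a\Big)\le\frac{2a(z+a)}{\sqrt{2\pi}\,T^{3/2}}\,\ud z,
\qquad\P\Big(\min_{[0,T]}B>-a\Big)\le\frac a{\sqrt T}.
\end{equation}
Use the first bound for $T\ge\ell$ and the second for $T<\ell$. For $0<a\le\sqrt\ell$ and $T>0$ this gives
\begin{equation}\label{eq:ballot}
\ell^{-1}\E\Big[\bar\psi(B_T/\sqrt\ell);\ \min_{[0,T]}B>-a\Big]\le\frac{Ca}{\sqrt T\,(T+\ell)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}(i) and (ii)]
By (K1), the probability that no particle ever reaches depth $-a$ tends to $1$ as $a\to\infty$. On that event the mean of $\bS_t$ is at most $Ca$, by~\eqref{eq:mto} and~\eqref{eq:ballot}. Hence $\bS_t=O_\P(1)$. On the same event, the terms with $z_w(s)\le K$ have total mean at most $Ca(K+a)^2/\ell\to0$. Each other term is at most $t^{3/2}\re^{-\sqrt2K}\to0$. So the largest term tends to $0$ in probability.

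The branching property and Lemma~\ref{lem:tail} now give
\[
\P(M_t\le m_t+x\mid\cF_s)=\exp\big(-\re^{-\sqrt2x}\Sigma_t\big)+o_\P(1).
\]
Multiply by a bounded $\cF_L$-measurable variable, take expectations, and use (K1). It follows that $\re^{-\lambda\Sigma_t}\to\re^{-\lambda C_*Z}$ weakly in $L^2$, for every $\lambda>0$. The same statement for $2\lambda$ shows that the $L^2$ norms converge. The convergence is therefore strong, which proves (i).

This argument is unchanged if $\ell$ is any function asymptotic to $t^{1/4}$. It thus applies, with $t-L$ in place of $t$, to the family of each $u\in\cN_L$. With~\eqref{eq:shift} we obtain
\begin{equation}\label{eq:subtree}
\Sigma_t^u\toP C_*\re^{-\sqrt2z_u(L)}Z^u,
\end{equation}
where $Z^u$ is the derivative martingale limit of that family. Given $\cF_L$, the $Z^u$ are independent copies of $Z$. The limits in~\eqref{eq:subtree} sum to $C_*Z$, so for (ii) it is enough to show that their maximum tends to $0$ in probability as $L\to\infty$.

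By (K1), $\E[1-\re^{-\lambda Z}]\sim2^{-1/2}\lambda\log(1/\lambda)$ as $\lambda\to0$. Hence
\[
\E[(1-\re^{-\lambda Z})^2]=2\E[1-\re^{-\lambda Z}]-\E[1-\re^{-2\lambda Z}]=o(\lambda\log(1/\lambda)),
\]
and so $\P(Z>y)=o(y^{-1}\log y)$ as $y\to\infty$. Since $\min_uz_u(L)\to\infty$, we get
\[
\sum_{u\in\cN_L}\P\big(Z^u>\eps\re^{\sqrt2z_u(L)}\mid\cF_L\big)=o(Z_L)\to0,\quad\text{a.s., as }L\to\infty.\qedhere
\]
\end{proof}

For part (iii), call $w\in\cN_T$ \emph{$A$-admissible} if $z_w(r)\ge-A-d\log(1+r)$ for all $r\le T$.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}[label=(\roman*)]
\item For large $t$, $T\in[t/2,t]$ and $1\le A\le\log^3t$, the sum of $\bar q(z_w(T))$ over $A$-admissible $w\in\cN_T$ has mean at most $CA$.
\item For fixed $A\ge1$ and $L\ge0$, the sum of $q(z_w(s-L))$ over $A$-admissible $w\in\cN_{s-L}$ is uniformly integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
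For an integer $j\ge1$ put $a=A+j$, and consider admissible paths whose minimal depth lies in $(-a-1,-a]$. They exist only if $j\le d\log(1+t)$. Their hitting time $\tau$ of $-a$ satisfies $\tau\ge\re^{j/d}-1$, and after $\tau$ they stay above $-a-1$. By~\eqref{eq:mto}, the strong Markov property and~\eqref{eq:ballot}, they contribute to the mean in (i) at most
\[
Ct^{3/2}\,\E\Big[\frac{\1\{\re^{j/d}-1\le\tau<T\}}{\sqrt{T-\tau}\,(T-\tau+\ell)}\Big]
\le C(A+j)\big(\re^{-j/(2d)}+\ell^{-1/2}\big).
\]
Here we used the second bound in~\eqref{eq:killed} for $\tau\le T/2$. For $\tau>T/2$ we used that the density of $\tau$ is at most $Cat^{-3/2}$. Thus, for an integer $J\ge1$, admissible paths that reach depth $-A-J$ contribute at most
\begin{equation}\label{eq:deep}
C\sum_{j\ge J}(A+j)\re^{-j/(2d)}+C\ell^{-1/2}\log^4t.
\end{equation}
Taking $J=1$, and applying~\eqref{eq:ballot} to the remaining paths, proves (i).

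In (ii) we may take $L=0$, for the same reason as in~\eqref{eq:subtree}. Let $\Sigma_t^{[a]}$ be the part of $\Sigma_t$ coming from paths that stay above depth $-a$. By~\eqref{eq:deep} with $J$ large, it suffices to prove that $\Sigma_t^{[a]}$ converges in $L^1$ for each fixed $a$.

Suppose that all depths exceed $-a$ from time $L'$ onwards, which has probability close to $1$ when $L'$ is large. Then $\Sigma_t^{[a]}=\sum_u\Sigma_t^u$ and $Z^{[a]}=\sum_u\re^{-\sqrt2z_u(L')}Z^u$, where both sums are over those $u\in\cN_{L'}$ that stayed above $-a$. By~\eqref{eq:subtree}, $\Sigma_t^{[a]}\to C_*Z^{[a]}$ in probability. By~\eqref{eq:mto}, \eqref{eq:killed} and (K3),
\[
\limsup_{t\to\infty}\E\Sigma_t^{[a]}\le\frac{2a}{\sqrt{2\pi}}\int_0^\infty y\psi(y)\,\ud y=C_*a=\E[C_*Z^{[a]}].
\]
Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(iii)]
Expand $\bS_t\bS_t^-$ as a sum over pairs of particles, and classify the pairs by the time $r$ at which their ancestral lines split. The mean number of branching events in $\ud r$ is $\re^r\ud r$. The depths $z,z^-$ of the branching particle, in the original and the reflected process, add up to $2\sqrt2r$. Hence
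\[
\re^{-\sqrt2z}\re^{-\sqrt2z^-}=\re^{-4r}.
\]
Put $A_r:=2A+(2\sqrt2+2d)r$. On $E_A$ we have $|z|,|z^-|\le A_r$, and every path in either daughter family, viewed from its starting point, is $A_r$-admissible in both orientations. The two daughter families are independent.

For $r\le\log^2t$, apply~\eqref{eq:shift} and Lemma~\ref{lem:admissible}(i) to each family. For larger $r$, and for the diagonal terms, use $\bar q(z)\le t^{3/2}\re^{-\sqrt2z}$ and $\E W_T=1$. The pairs that have not split by time $L$ thus contribute to $\E[\bS_t\bS_t^-;E_A]$ at most
\begin{equation}\label{eq:late}
C\int_L^\infty A_r^2\re^{-3r}\,\ud r+Ct^3\re^{-3\log^2t}.
\end{equation}
Taking $L=0$ proves the first assertion.

The bound~\eqref{eq:late} is small for large $L$ and $t$. So for the second assertion we may fix $L$ and keep only pairs that descend from distinct $u,v\in\cN_L$. By~\eqref{eq:shift} and Lemma~\ref{lem:admissible}, their contribution to $\Sigma_t\Sigma_t^-\1_{E_A}$ is at most
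\[
\re^{2\sqrt2A_L}\sum_{u\ne v\in\cN_L}U_t^uU_t^{v,-}.
\]
Here $U_t^u$ is the sum of $q+o(1)\bar q$ over the $A_L$-admissible paths in the recentred family of $u$, and $U_t^{v,-}$ is its reflected analogue for $v$. These variables are uniformly integrable, their laws do not depend on $\cF_L$, and they are independent for $u\ne v$. Since $\E[|\cN_L|^2]<\infty$, the sum is uniformly integrable.
\end{proof}

\section{Approximation of the convex hull by independent points}\label{sec:approx}

\subsection{Notation and main result}

We return to $\R^d$. For $w\in\cN_s$, abbreviate $X_w:=X_w(s)$ and $z_w^\theta:=z_w^\theta(s)$. Write $\Sigma_t(\theta)$, $\bS_t(\theta)$ and $E_A(\theta)$ for the objects of \S\ref{sec:one} built from the projection onto $\theta$. Define
\[
\omega_w:=X_w/\|X_w\|,\qquad z_w:=\sqrt2s-\|X_w\|,\qquad p_w:=q(z_w),\qquad\bar p_w:=\bar q(z_w).
\]
We represent the family of $w$ by the point
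\[
Y_w:=(m_t+H_w)\,\omega_w,\qquad\text{where}\quad H_w:=\max_{u\in\cN_t,\,u\succeq w}\omega_w^\top X_u(t)-m_t.
\]
Given $\cF_s$, the heights $H_w$ are independent. By Lemma~\ref{lem:tail}, uniformly in $w$ and $|x|\le\log^2t$,
\begin{equation}\label{eq:H}
\P(H_w>x\mid\cF_s)=\re^{-\sqrt2x}\big(p_w+o(\bar p_w)\big).
\end{equation}
Let $\tilde h_t(\theta):=\max\{\theta^\top Y_w:H_w\ge-K\}$, with $\max\emptyset:=-\infty$.

\begin{theorem}\label{thm:approx}
We have
\[
\sup_{\theta\in\Sp}\Big|\max\{h_t(\theta),m_t-K/2\}-\max\{\tilde h_t(\theta),m_t-K/2\}\Big|\toP0.
\]
\end{theorem}

\subsection{Proofs}

Define the rotation-invariant event
\[
\Omega_A:=\big\{\|X_u(r)\|\le\sqrt2r+A+d\log(1+r)\text{ for all }r\ge0,\ u\in\cN_r\big\}.
\]
It is contained in $E_A(\theta)$ for every $\theta$.

\begin{lemma}\label{lem:good}
We have $\P(\Omega_A)\to1$ as $A\to\infty$. Moreover, with probability tending to $1$ as $t\to\infty$, both of the following hold.
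\begin{enumerate}[label=(\roman*)]
\item $\|X_u(r)\|\le m_t+C\log t$ for all particles and all $r\le t$, and $\|X_u(r)\|<m_t-K$ for all $r\le s$.
\item If $r\in[s,t]$ and $\|X_u(r)\|\ge m_t-K$, then $\|X_u(r)-X_u(s)\|\le3\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(x):=\int\re^{\sqrt2\theta^\top x}\sigma(\ud\theta)$. Then $\sum_{u\in\cN_r}\re^{-2r}\Phi(X_u(r))$ is a martingale of mean $1$. Also $\Phi(x)\ge cR^{-(d-1)/2}\re^{\sqrt2R}$ whenever $\|x\|\ge R\ge1$. By Doob's inequality, the constraint defining $\Omega_A$ fails during $[j,j+1]$ with probability at most
\[
C(j+A)^{(d-1)/2}\re^{-\sqrt2A}(1+j)^{-\sqrt2d}.
\]
The sum over $j\ge0$ tends to $0$ as $A\to\infty$. This proves the first assertion, and (i) follows.

For (ii), keep in the martingale only the particles that have been at distance more than $3\ell$ from their position at time $s$ at some time in $[s,r]$. The result is a submartingale on $[s,t]$. By Girsanov's theorem its terminal mean is
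\[
\P\Big(\sup_{r\le\ell}\|B_r+\sqrt2r\theta\|>3\ell\Big)\le C\re^{-c\ell}.
\]
If (ii) fails and $t$ is large, the submartingale exceeds $\re^{-2K}$. By Doob's inequality, this has probability at most $C\re^{2K-c\ell}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Assume (i) and (ii) of Lemma~\ref{lem:good}. Let $u\succeq w$ satisfy $\|X_u(t)\|\ge m_t-K$. Then
\[
X_u(t)=a\omega_w+b,\qquad b\perp\omega_w,\quad\|b\|\le3\ell,\quad a=\|X_u(t)\|-o(1),\quad a\le m_t+H_w.
\]
Suppose that $\theta^\top X_u(t)\ge m_t-K/2$. Then $H_w\ge-K$. By (i), the angle between $\theta$ and $X_u(t)$ is $O(\sqrt{K/t})$, and so $\|\theta-\omega_w\|=O(\sqrt{K/t})$. Hence
\[
|\theta^\top b|=|(\theta-\omega_w)^\top b|=O(\ell\sqrt{K/t})=o(1),
\]
which gives $\theta^\top X_u(t)\le\theta^\top Y_w+o(1)$.

Conversely, suppose that $H_w\ge-K$ and $\theta^\top Y_w\ge m_t-K/2$. Again $\|\theta-\omega_w\|=O(\sqrt{K/t})$. The descendant $u$ that attains $H_w$ has $a\omega_w=Y_w$, so $\theta^\top X_u(t)=\theta^\top Y_w+o(1)$. All the errors are uniform in $\theta$.
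\end{proof}

\section{Fluctuations of the diameter}\label{sec:diam}

\subsection{Notation and main result}

Recall $\cZ$ from~\eqref{eq:cZ}, and put
\[
b_t:=\frac{\log n+\log\log t}{\sqrt2}=\frac{d-1}{2\sqrt2}\log t+\frac1{\sqrt2}\log\log t.
\]

\begin{theorem}\label{thm:diam}
Let $d\ge2$. Then $0<\cZ<\infty$, a.s., and for every $y\in\R$,
\[
\P(D_t\le2m_t+b_t+y\mid\cF_s)\toP\exp\big(-\cZ\re^{-\sqrt2y}\big).
\]
In particular,~\eqref{eq:intro-diam} holds.
\end{theorem}

\begin{remark}
The term $\log n$ in $b_t$ counts the essentially distinct directions. The term $\log\log t$ arises because the excess length can be divided between the two endpoints in any proportion, at the same exponential cost.
\end{remark}

\subsection{Proofs}

For $w,w'\in\cN_s$, we measure the failure to be antipodal by
\[
\delta_{ww'}:=\tfrac t2\|\omega_w+\omega_{w'}\|^2.
\]
Let $\cP$ be the set of ordered pairs with $\delta_{ww'}\le K$, and put $\lambda_w:=\sum_{w':(w,w')\in\cP}\bar p_{w'}\re^{-\delta_{ww'}}$. The set of \emph{good} pairs is
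\[
\cG:=\big\{(w,w'):\delta_{ww'}\le\sqrt{\log t},\ \lambda_w\le\log t,\ \lambda_{w'}\le\log t\big\}\subseteq\cP.
\]
For $\cA\subseteq\cP$ define
\[
Q(\cA):=\frac1n\sum_{(w,w')\in\cA}p_wp_{w'}\re^{-\delta_{ww'}},\qquad
\bar Q:=\frac1n\sum_{(w,w')\in\cP}\bar p_w\bar p_{w'}\re^{-\delta_{ww'}}=\frac1n\sum_w\bar p_w\lambda_w.
\]
All these objects are $\cF_s$-measurable.

\begin{proposition}\label{prop:Q}
We have $0<\cZ<\infty$, a.s., $\sum_w\bar p_w=O_\P(n)$ and $\bar Q=O_\P(1)$. Moreover,
\[
Q(\cG)\toP\frac{4\cZ}{d-1},\qquad Q(\cP\setminus\cG)\toP0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: convergence on the sphere.}
By Theorem~\ref{thm:one}(i) and (iii), for each $\theta$ and $A$,
\[
\E\big[|\Sigma_t(\theta)\Sigma_t(-\theta)-C_*^2Z(\theta)Z(-\theta)|;\ \Omega_A\big]\to0.
\]
This expectation does not depend on $\theta$. By Fubini's theorem and Lemma~\ref{lem:good}, $\cZ<\infty$ a.s., and
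\begin{equation}\label{eq:L1}
\int_\Sp|\Sigma_t(\theta)\Sigma_t(-\theta)-C_*^2Z(\theta)Z(-\theta)|\,\ud\theta\toP0.
\end{equation}
Also $\cZ>0$, because a.s.\ $Z(\theta)>0$ for almost every $\theta$. In the same way, Lemma~\ref{lem:admissible}(i) and Theorem~\ref{thm:one}(iii) give
\begin{equation}\label{eq:tight}
\int_\Sp\bS_t(\theta)\,\ud\theta=O_\P(1),\qquad\int_\Sp\bS_t(\theta)\bS_t(-\theta)\,\ud\theta=O_\P(1).
\end{equation}

\emph{Step 2: from integrals to sums.}
By Lemma~\ref{lem:good} we may assume that $\|X_w\|\le\sqrt2t$ for all $w$. We have the identity
\[
z_w^\theta=z_w+\tfrac12\|X_w\|\,\|\theta-\omega_w\|^2.
\]
With~\eqref{eq:shift} it gives, for large $t$,
\begin{equation}\label{eq:qlower}
\bar q(z_w^\theta)\ge\tfrac12\bar p_w\re^{-t\|\theta-\omega_w\|^2}\qquad\text{if }t\|\theta-\omega_w\|^2\le\log^2t.
\end{equation}
It also gives, uniformly in $w$ and $\theta$,
\begin{equation}\label{eq:qexact}
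q(z_w^\theta)=\re^{-t\|\theta-\omega_w\|^2}\big(p_w+o(\bar p_w)\big)+O\big(\re^{-(\log^2t)/2}\bar p_w\big).
\end{equation}
Indeed, if $z_w\le\ell$ then $\|X_w\|=\sqrt2t+O(\ell)$. In that case we use~\eqref{eq:shift} when $t\|\theta-\omega_w\|^2\le\log^2t$, and otherwise $q\le C\bar q$ and the monotonicity of $\bar\psi$. If $z_w>\ell$, then $q(z_w^\theta)$ and $p_w$ are both at most $C\re^{-\ell/4}\bar p_w$.

For unit vectors $\omega\ne\omega'$, put $\beta=\|\omega-\omega'\|=(4-\|\omega+\omega'\|^2)^{1/2}$ and $e=(\omega-\omega')/\beta$. Then
\[
\|\theta-\omega\|^2+\|\theta+\omega'\|^2=4-2\beta+\beta\|\theta-e\|^2.
\]
Hence, uniformly over $(w,w')\in\cP$,
\[
\int_\Sp\re^{-t\|\theta-\omega_w\|^2-t\|\theta+\omega_{w'}\|^2}\,\ud\theta\sim\frac1n\Big(\frac\pi2\Big)^{(d-1)/2}\re^{-\delta_{ww'}},
\]
and a fixed fraction of this integral comes from $\|\theta-e\|\le t^{-1/2}$. By~\eqref{eq:qlower} and~\eqref{eq:tight}, we obtain $\sum_w\bar p_w=O_\P(n)$ and $\bar Q=O_\P(1)$. By~\eqref{eq:qexact}, uniformly in $\cA\subseteq\cP$,
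\begin{equation}\label{eq:QA}
Q(\cA)=\Big(\frac2\pi\Big)^{(d-1)/2}\int_\Sp\sum_{(w,w')\in\cA}q(z_w^\theta)q(z_{w'}^{-\theta})\,\ud\theta+o(\bar Q).
\end{equation}

\emph{Step 3: the pairs that are not good.}
In view of~\eqref{eq:L1} and~\eqref{eq:QA}, it remains to prove that
\begin{equation}\label{eq:bad}
\int_\Sp\sum_{(w,w')\in\cN_s^2\setminus\cG}q(z_w^\theta)q(z_{w'}^{-\theta})\,\ud\theta\toP0.
\end{equation}
The terms with $z_w^\theta>\ell$ or $z_{w'}^{-\theta}>\ell$ are negligible, by~\eqref{eq:tight}. We discard them and fix $R\ge1$.

If $z_w^\theta\le\ell$ and $t\|\theta-\omega_w\|^2>R^2$, then the component of $X_w$ orthogonal to $\theta$ has squared norm at least $tR^2/2$. Condition on the genealogy and on the projections of all paths onto $\theta$. That component is then centred Gaussian with covariance $s$ times the identity, so the event has conditional probability at most $C/R^2$. The same applies to $w'$ and $-\theta$. The event $E_A(\theta)$ is determined by the conditioning. By Theorem~\ref{thm:one}(iii), these terms have total mean at most $C_A/R^2$ on $\Omega_A$.

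In each remaining term, $t\|\theta-\omega_w\|^2\le R^2$ and $t\|\theta+\omega_{w'}\|^2\le R^2$, so $\delta_{ww'}\le2R^2$. Define
\[
\Lambda(\theta):=\sum_{v\in\cN_s}\bar p_v\,\re^{-t\|\theta-\omega_v\|^2/4}.
\]
Since $\delta_{wv}\ge\frac t4\|\theta+\omega_v\|^2-\frac12R^2$, we have $\lambda_w\le\re^{R^2/2}\Lambda(-\theta)$. Likewise $\lambda_{w'}\le\re^{R^2/2}\Lambda(\theta)$. For large $t$, such a term can therefore occur in~\eqref{eq:bad} only if
\[
\max\{\Lambda(\theta),\Lambda(-\theta)\}>\re^{-R^2/2}\log t.
\]
Now $\int\Lambda\,\ud\theta\le Cn^{-1}\sum_v\bar p_v=O_\P(1)$, so the set of such $\theta$ has measure $o_\P(1)$. By~\eqref{eq:L1}, the integral of $\Sigma_t(\theta)\Sigma_t(-\theta)$ over this set is $o_\P(1)$. Letting $R\to\infty$ and then $A\to\infty$ proves~\eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Write $\P_s,\E_s$ for conditioning on $\cF_s$. Put $b:=b_t+y$, and define $a$ by $\re^{\sqrt2a}=n\sqrt{\log t}$. By~\eqref{eq:H} and Proposition~\ref{prop:Q},
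\begin{equation}\label{eq:maxH}
\P_s\Big(\max_wH_w>a\Big)\le C\re^{-\sqrt2a}\sum_w\bar p_w\toP0.
\end{equation}

\emph{Step 1: geometric reduction.}
Define
\[
\Delta_t:=\max_{w,w'}\big(H_w+H_{w'}-\delta_{ww'}/\sqrt2\big).
\]
We have $D_t=\max_\theta(h_t(\theta)+h_t(-\theta))$. With probability tending to $1$, both $h_t$ and $\tilde h_t$ are at most $m_t+C\log t$ on $\Sp$. A width of at least $2m_t$ then requires both support values to be at least $m_t-C\log t$. By Theorem~\ref{thm:approx}, $(D_t-2m_t)^+$ changes by $o_\P(1)$ if $\cH_t$ is replaced by $\{Y_w:H_w\ge-K\}$. Next,
\[
\|Y_w-Y_{w'}\|^2=(2m_t+H_w+H_{w'})^2-\tfrac2t(m_t+H_w)(m_t+H_{w'})\delta_{ww'}.
\]
Suppose that all heights are at most $a$. Any pair that gives a distance at least $2m_t$, or a non-negative term in $\Delta_t$, then has $|H_w|,|H_{w'}|,\delta_{ww'}=O(\log t)$. For such pairs the last display gives
\[
\|Y_w-Y_{w'}\|=2m_t+H_w+H_{w'}-\delta_{ww'}/\sqrt2+o(1).
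\]
Thus $(D_t-2m_t)^+-\Delta_t^+\to0$ in probability. The claimed limit is continuous in $y$, so it suffices to prove that $\P_s(\Delta_t\le b)$ converges to it. By~\eqref{eq:maxH}, we may replace $\{\Delta_t\le b\}$ by the event that all the indicators
\[
I_{ww'}:=\1\big\{H_w+H_{w'}>b+\delta_{ww'}/\sqrt2,\ H_w\le a,\ H_{w'}\le a\big\}
\]
vanish.

\emph{Step 2: the conditional mean.}
Fix a pair and put $x_0:=b+\delta_{ww'}/\sqrt2-a$, which is positive for large $t$. Then $I_{ww'}=0$ unless $x_0<H_w\le a$. In particular, only pairs in $\cP$ matter. Suppose that $x_0<a$. Conditioning on $H_w$ and using~\eqref{eq:H} for $w'$, we get
\[
\E_sI_{ww'}=\re^{-\sqrt2b-\delta_{ww'}}\Big\{\big(p_{w'}+o(\bar p_{w'})\big)\E_s\big[\re^{\sqrt2H_w};\,x_0<H_w\le a\big]+O(\bar p_w\bar p_{w'})\Big\}.
\]
The last term accounts for the restriction $H_{w'}\le a$. Integration by parts and~\eqref{eq:H} give
\[
\E_s\big[\re^{\sqrt2H_w};\,x_0<H_w\le a\big]=\sqrt2(a-x_0)p_w+o(\bar p_w\log t).
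\]
Since $\sqrt2(a-x_0)=\log n-\sqrt2y-\delta_{ww'}$, we obtain, uniformly over $\cP$,
\[
\E_sI_{ww'}=\frac{\re^{-\sqrt2y-\delta_{ww'}}}n\Big\{\frac{(\log n-\sqrt2y-\delta_{ww'})^+}{\log t}\,p_wp_{w'}+o(\bar p_w\bar p_{w'})\Big\}.
\]
The fraction inside the braces is bounded, and it tends to $(d-1)/2$ uniformly on $\cG$. By Proposition~\ref{prop:Q}, the pairs outside $\cG$ have total conditional mean $o_\P(1)$ and may be ignored. The sum $S$ of $I_{ww'}$ over \emph{unordered} good pairs satisfies
\begin{equation}\label{eq:mean}
\E_sS\toP\cZ\re^{-\sqrt2y}.
\end{equation}

\emph{Step 3: Poisson approximation.}
Under $\P_s$, each indicator is independent of the family of indicators that share no index with it. The Chen--Stein bound~\cite[Theorem~1]{agg} says that $|\P_s(S=0)-\re^{-\E_sS}|$ is at most the sum of $\E_sI\,\E_sI'$ over indicators $I,I'$ sharing an index, plus the sum of $\E_s[II']$ over distinct such indicators. Condition on the height of the shared index, and use Jensen's inequality for the first sum. Each of the two sums is then at most
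\[
\sum_w\E_s\Big[\Big(\sum_{w':(w,w')\in\cG}\E_s[I_{ww'}\mid H_w]\Big)^2\Big]
\le C\re^{-2\sqrt2b}\sum_{w:\lambda_w\le\log t}\lambda_w^2\,\E_s\big[\re^{2\sqrt2H_w};\,0<H_w\le a\big].
\]
By~\eqref{eq:H}, the last expectation is at most $C\bar p_w\re^{\sqrt2a}$. The right side is therefore at most
\[
C_y\,\frac{n\sqrt{\log t}}{n^2\log^2t}\,\log t\sum_w\bar p_w\lambda_w=\frac{C_y\bar Q}{\sqrt{\log t}}\toP0.
\]
Together with~\eqref{eq:mean}, this proves the theorem.
\end{proof}

\section{Fluctuations of the perimeter and the intrinsic volumes}\label{sec:vol}

\subsection{Notation and main results}

Let $V_k$ be the $k$th intrinsic volume, and let $\kappa_k$ be the volume of the unit ball $\mathbb B^k$. Thus $r_k(t)=(V_k(\cH_t)/V_k(\mathbb B^d))^{1/k}$.

\begin{theorem}\label{thm:vol}
Let $d\ge2$. Then $\E|\log Z(\theta)|<\infty$, so that $\Xi$ is well defined. For each $1\le k\le d$,
\[
r_k(t)-m_t\toP\frac1{\sqrt2}\Big(\Xi+\gamma-\sum_{j=2}^k\frac1j\Big).
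\]
\end{theorem}

\begin{remark}
Splitting at the first branching time $\tau$ shows that $\Xi$ is the sum of $-2\tau$ and an independent variable. By Cram\'er's decomposition theorem, $\Xi$ is neither constant nor Gaussian.
\end{remark}

The theorem follows from a local description of the boundary. For $\theta\in\Sp$, choose measurably a linear isometry $O_\theta:\R^{d-1}\to\theta^\perp$, and set
\[
\eta_t^\theta(v):=h_t\big(\theta+t^{-1/2}O_\theta v\big)-m_t,\qquad v\in\R^{d-1}.
\]
This is a random element of the space $\mathcal C$ of finite convex functions on $\R^{d-1}$, with the topology of locally uniform convergence.

Let $G$ be a standard Gaussian vector in $\R^{d-1}$. Let $(x_i,y_i)$ be the points of a Poisson process with intensity $\sqrt2\re^{-\sqrt2x}\ud x\,\P(G\in\ud y)$, independent of the BBM, and define
\[
\eta(v):=\max_i\,(x_i+v^\top y_i).
\]
This is the limit process known for Gaussian samples~\cite{eg,cy}, in our normalization. Almost surely, $\eta$ is locally the maximum of finitely many affine functions, and it is \emph{coercive}: $\eta(v)\to\infty$ as $\|v\|\to\infty$. Put $\zeta(\theta):=2^{-1/2}\log(C_*Z(\theta))$.

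\begin{theorem}\label{thm:local}
For each $\theta$, $\eta_t^\theta$ converges in law to $\eta+\zeta(\theta)$. Let $\Psi:\mathcal C\to\R$ be bounded, measurable and continuous at every coercive function, and put $\Psi_*(x):=\E\Psi(\eta+x)$. Then
\[
\int_\Sp\Psi(\eta_t^\theta)\,\sigma(\ud\theta)\toP\int_\Sp\Psi_*(\zeta(\theta))\,\sigma(\ud\theta).
\]
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\theta$. For $w\in\cN_s$, let
\[
y_w:=t^{-1/2}O_\theta^\top X_w,\qquad H_w^\theta:=\max_{u\in\cN_t,\,u\succeq w}\theta^\top X_u(t)-m_t.
\]
Define $\cW_\theta:=\{w:z_w^\theta\le2\ell,\ \|y_w\|\le\log t\}$ and $\tilde\eta^\theta_t(v):=\max_{w\in\cW_\theta}(H_w^\theta+v^\top y_w)$. We first show that, for fixed $v$,
\begin{equation}\label{eq:eta-approx}
\max\{\eta_t^\theta(v),-\log t\}-\max\{\tilde\eta_t^\theta(v),-\log t\}\toP0.
\end{equation}
Assume (i) and (ii) of Lemma~\ref{lem:good}, and let $\xi=\theta+t^{-1/2}O_\theta v$. Any $u\succeq w$ with $\|X_u(t)\|\ge m_t-K$ satisfies
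\[
\xi^\top X_u(t)=\theta^\top X_u(t)+v^\top y_w+O(\ell/\sqrt t).
\]
If $\xi^\top X_u(t)\ge m_t-\log t$, then $u$ is such a particle, and its angle to $\theta$ is $O(\sqrt{K/t})$. Hence $\|y_w\|=O(\sqrt K)$ and $z_w^\theta\le(3-\sqrt2)\ell+O(K)$, so $w\in\cW_\theta$. Conversely, if $w\in\cW_\theta$ and $H_w^\theta+v^\top y_w\ge-\log t$, then the descendant attaining $H_w^\theta$ has norm at least $m_t-K$. This proves~\eqref{eq:eta-approx}.

Fix $v_1,\dots,v_m\in\R^{d-1}$ and $a_1,\dots,a_m\in\R$, and put $F(y):=\max_j\re^{\sqrt2(v_j^\top y-a_j)}$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:fdd}
\P\big(\tilde\eta_t^\theta(v_j)\le a_j\text{ for all }j\mid\cF_s\big)
=\prod_{w\in\cW_\theta}\Big(1-\big(q(z_w^\theta)+o(\bar q(z_w^\theta))\big)F(y_w)\Big).
\end{equation}
Condition on the genealogy and on the projections of all paths onto $\theta$. The $y_w$ are then jointly centred Gaussian, each with covariance $s/t$ times the identity. By Markov's inequality and Theorem~\ref{thm:one}(i),
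\[
\sum_w\bar q(z_w^\theta)F(y_w)=O_\P(1),\quad
\sum_w\bar q(z_w^\theta)^2F(y_w)^2=o_\P(1),\quad
\sum_{w\notin\cW_\theta}q(z_w^\theta)F(y_w)=o_\P(1).
\]
The sum $\sum_wq(z_w^\theta)F(y_w)$ has conditional mean $(\E F(G)+o(1))\Sigma_t(\theta)$. If $w,w'$ split before a fixed time $L$, the cross-covariance of $y_w$ and $y_{w'}$ is $O(L/t)$. So the conditional variance of the sum is at most
\[
o(1)\Sigma_t(\theta)^2+C\sum_{u\in\cN_L}\Sigma_t^u(\theta)^2.
\]
By Theorem~\ref{thm:one}(i) and (ii), the sum converges in probability to $C_*Z(\theta)\E F(G)$. Hence~\eqref{eq:fdd} converges in probability to $\exp(-C_*Z(\theta)\E F(G))$. This is the corresponding probability for $\eta+\zeta(\theta)$, given $Z(\theta)$.

For random convex functions, convergence of finite-dimensional distributions on a countable dense set implies weak convergence in $\mathcal C$. We apply this along subsequences on which the above convergence is almost sure for all rational data. It follows that the conditional law of $\eta_t^\theta$ given $\cF_s$ converges in probability to that of $\eta+\zeta(\theta)$ given $Z(\theta)$. This proves the first assertion, and also
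\begin{equation}\label{eq:cond}
\E[\Psi(\eta_t^\theta)\mid\cF_s]\toP\Psi_*(\zeta(\theta)).
\end{equation}

Let $\theta'\ne\theta$. By Lemma~\ref{lem:good}(i), the $\cF_s$-measurable sets $\cW_\theta$ and $\cW_{\theta'}$ are disjoint with probability tending to $1$. In that case $\tilde\eta_t^\theta$ and $\tilde\eta_t^{\theta'}$ are conditionally independent. By~\eqref{eq:eta-approx}, the joint conditional law of $(\eta_t^\theta,\eta_t^{\theta'})$ converges to the product of the two limits. So the conditional covariance of $\Psi(\eta_t^\theta)$ and $\Psi(\eta_t^{\theta'})$ tends to $0$ in probability. Integrating over $\theta,\theta'$ and using bounded convergence, we find that
\[
\int_\Sp\big(\Psi(\eta_t^\theta)-\E[\Psi(\eta_t^\theta)\mid\cF_s]\big)\,\sigma(\ud\theta)\to0\quad\text{in }L^2.
\]
The second assertion now follows from~\eqref{eq:cond}.
\end{proof}

Define $\rho_t(\theta):=\sup\{r\in\R:r\theta\in\cH_t\}$, with $\sup\emptyset:=-\infty$. By linear programming duality,
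\begin{equation}\label{eq:rho}
\rho_t(\theta)-m_t=\inf_v\eta_t^\theta(v)\le\eta_t^\theta(0)=h_t(\theta)-m_t.
\end{equation}

\begin{lemma}\label{lem:lower}
For $t\ge2$ and $0\le x\le\sqrt t$, we have $\P(\rho_t(\theta)<m_t-x)\le C\re^{-cx}$. The variables $\rho_t(\theta)^+-m_t$ and $h_t(\theta)^+-m_t$, $t\ge2$, are bounded in $L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Let $r=x/16$. The variable $|\cN_r|$ is geometric with mean $\re^r$, and $\re^r\P(\|B_r\|>x/4)\le C\re^{-cx}$. So, except with probability $C\re^{-cx}$, at time $r$ there are at least $x$ particles, all within distance $x/4$ of the origin.

In the family of each of them, consider the particle that is furthest in direction $\theta$ at time $t$. By tightness of $M_{t-r}-m_{t-r}$, with probability at least $1/2$ its projection onto $\theta$ is at least
\[
m_{t-r}-C-x/4\ge m_t-x.
\]
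Its orthogonal displacement is an independent Gaussian vector with variance $t-r$ in each coordinate. Since $x\le\sqrt t$, its orthogonal position lies in any given open orthant of $\theta^\perp$ with probability at least $c$.

The families are independent. So, except with probability $C\re^{-cx}$, each of the $2^{d-1}$ orthants contains the orthogonal position of a particle with projection at least $m_t-x$. A convex combination of these particles lies on $\R\theta$, and hence $\rho_t(\theta)\ge m_t-x$.

The moment bounds follow from this estimate, from~\eqref{eq:tail-upper}, and from $0\le\rho_t^+\le h_t^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
The variable $\sqrt2\eta(0)$ is standard Gumbel, with mean $\gamma$. Theorem~\ref{thm:local}, Lemma~\ref{lem:lower} and Fatou's lemma show that $\eta(0)+\zeta(\theta)$ and $\inf\eta+\zeta(\theta)$ have finite moments of all orders. In particular $\E|\log Z(\theta)|<\infty$.

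The maps $f\mapsto f(0)$ and $f\mapsto\inf f$ are continuous at coercive convex functions. Apply Theorem~\ref{thm:local} to their truncations to $[-R,R]$, and let $R\to\infty$ using Lemma~\ref{lem:lower}. With~\eqref{eq:rho} and the value of $\E\inf\eta$ from Lemma~\ref{lem:poisson}, we obtain, in $L^1$,
\begin{align}
\int_\Sp(h_t^+-m_t)\,\ud\sigma&\to\frac{\Xi+\gamma}{\sqrt2},\label{eq:hlim}\\
\int_\Sp(\rho_t^+-m_t)\,\ud\sigma&\to\frac1{\sqrt2}\Big(\Xi+\gamma-\sum_{j=2}^d\frac1j\Big).\label{eq:rholim}
\end{align}

The body $\cH_t^0:=\hull(\cH_t\cup\{0\})$ has support function $h_t^+$ and radial function $\rho_t^+$. It equals $\cH_t$ with probability tending to $1$, by Lemma~\ref{lem:lower} applied to two opposite directions. Since $V_1(\cH_t^0)/V_1(\mathbb B^d)=\int h_t^+\ud\sigma$, the case $k=1$ follows from~\eqref{eq:hlim}.

For $2\le k\le d$ we claim that
\begin{equation}\label{eq:Vk}
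\frac1{km_t^{k-1}}\Big(\frac{V_k(\cH_t^0)}{V_k(\mathbb B^d)}-m_t^k\Big)\to\frac1{\sqrt2}\Big(\Xi+\gamma-\sum_{j=2}^k\frac1j\Big)\quad\text{in }L^1.
\end{equation}
For $k=d$, expand $V_d(\cH_t^0)/\kappa_d=\int(\rho_t^+)^d\ud\sigma$ about $m_t$, and use~\eqref{eq:rholim} and Lemma~\ref{lem:lower}.

For $k<d$, Kubota's formula~\cite[\S5.3]{schneider} says that $V_k(\cH_t^0)/V_k(\mathbb B^d)$ is the average of $V_k(\cH_t^0|E)/\kappa_k$ over uniformly distributed $k$-dimensional subspaces $E$, where $|E$ denotes orthogonal projection. The projected process is a BBM in $E$, with the same $Z(\theta)$ for $\theta\in\Sp\cap E$. The full-dimensional case applies to it, with an $L^1$ error that does not depend on $E$. The uniform measures on $\Sp\cap E$ average to $\sigma$, so~\eqref{eq:Vk} follows. Taking $k$th roots completes the proof.
\end{proof}

\section{The number of facets}\label{sec:facets}

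\subsection{Main result}

\begin{theorem}\label{thm:facets}
Let $d\ge2$. Then
\[
t^{-(d-1)/2}f_{d-1}(\cH_t)\toP c_d:=2^d\pi^{(d-1)/2}/\sqrt d.
\]
\end{theorem}

The particles are a.s.\ in general position, so $\cH_t$ is simplicial. By Euler's formula, the number of vertices is asymptotic to $\sqrt{8\pi t}$ when $d=2$, and to $4\pi t/\sqrt3$ when $d=3$.

\subsection{Proofs}

We will express the mean number of facets through the density of ties for the lead in one-dimensional BBM. In the next two lemmas we use the notation of \S\ref{sec:one}. Let $g_r$ and $G_r$ be the density and distribution function of $M_r$, and let $\varphi_r$ be the centred Gaussian density with variance $r$. For $k\ge1$ and $r\in\{1,\ell\}$, define
\[
T(k,r):=\E\sum_{S\subseteq\cN_{t-r},\,|S|=k}\ \int_{m_t-K}^\infty\ \prod_{w\in S}g_r\big(x-x_w(t-r)\big)\prod_{w\notin S}G_r\big(x-x_w(t-r)\big)\,\ud x.
\]

\begin{lemma}\label{lem:ties}
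We have $T(d,\ell)\le2^{(d-1)/2}/d+o(1)$, and $T(k,1)\le CK^{d/2}$ for $1\le k\le d$.
\end{lemma}

\begin{proof}
We use Ylvisaker's representation of the density of a Gaussian maximum~\cite{ylvisaker}. Given the genealogy, the $x_u(r)$ are jointly Gaussian with common variance $r$. The regression coefficient of $x_v(r)$ on $x_u(r)$ is at most $1$. So the probability that $u$ is the maximum, given $x_u(r)=x$, is non-decreasing in $x$. Summing over $u$ and averaging, we see that $g_r/\varphi_r$ is non-decreasing. Therefore
\begin{equation}\label{eq:hazard}
\E[M_r^+;M_r>x]\ge\frac{g_r(x)}{\varphi_r(x)}\int_{x^+}^\infty y\varphi_r(y)\,\ud y\ge r\,g_r(x).
\end{equation}

Write $kT(k,r)$ as a sum over sets $S$ with one distinguished member. Keep the density of that member, and apply~\eqref{eq:hazard} to the other $k-1$. Rank the families of the particles in $\cN_{t-r}$ by their maxima at time $t$. Each term becomes an expectation on the event that the distinguished family has rank $k$ and maximum at least $m_t-K$, while the other families in $S$ take the first $k-1$ ranks. These events are disjoint. Hence
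\[
kT(k,r)\le\E\big[(J_r/r)^{k-1}\big],
\]
where $J_r$ is the largest value of $(x_u(t)-x_u(t-r))^+$ among $u\in\cN_t$ with $x_u(t)\ge m_t-K$, and $J_r:=0$ if there is no such $u$. By~\eqref{eq:mto}, for $y\ge0$ and large $t$,
\[
\P(J_r>\sqrt2r+y)\le t^{3/2}\re^{\sqrt2K}\P(B_r>y)\le\re^{2K-y^2/(2r)}.
\]
Thus $\|J_r/r\|_{L^p}\le\sqrt2+C_p\sqrt{K/r}$ for every $p<\infty$, which gives both bounds.
\end{proof}

Given the genealogy and a set $F=\{u_1,\dots,u_j\}\subseteq\cN_r$, let $\varphi_F$ be the joint density of $(x_u(r))_{u\in F}$. Let $\Gamma_F$ be the determinant of the covariance matrix of $(x_{u_i}(r)-x_{u_1}(r))_{2\le i\le j}$, with $\Gamma_F:=1$ if $j=1$. The differences along any spanning tree on $F$ give the same determinant.

\begin{lemma}\label{lem:unit}
For almost every $x\in\R$,
\[
\E\sum_{F\subseteq\cN_1,\,1\le|F|\le d}\sqrt{\Gamma_F}\,\varphi_F(x,\dots,x)\le Cg_1(x).
\]
\end{lemma}

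\begin{proof}
For $|F|=j$, the summand equals $(2\pi)^{-(j-1)/2}\varphi_v(x)$, where $v\le1$ is the conditional variance of one position given the differences. Equivalently, $v$ is the least variance of $\sum_ia_ix_{u_i}(1)$ subject to $\sum_ia_i=1$. At each time $F$ has at most $j$ ancestors, so the Cauchy--Schwarz inequality gives $v\ge1/j$. Thus $\varphi_v\le\sqrt d\,\varphi_1$. Finally, $\E[|\cN_1|^d]<\infty$, and $g_1\ge\re^{-1}\varphi_1$ because there is no branching before time $1$ with probability $\re^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
\emph{Step 1: lower bound.}
For $f\in\mathcal C$, let $N(f)$ be the number of points of the open unit ball that lie in the support of the Monge--Amp\`ere measure of $f$. This measure is weakly continuous in $f$, so $N$ is lower semicontinuous. Hence $N$ is an increasing limit of bounded non-negative continuous functions. It is also invariant under addition of constants. By Theorem~\ref{thm:local},
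\[
\int_\Sp N(\eta_t^\theta)\,\sigma(\ud\theta)\ge\E N(\eta)-o_\P(1).
\]
For a piecewise affine $f$, the points counted by $N(f)$ are those at which the subdifferential has positive volume. So, once $\cH_t$ is full-dimensional, $N(\eta_t^\theta)$ counts the facets whose outer normal is within angle $\arctan(t^{-1/2})$ of $\theta$. Such a cap has surface measure $(1+o(1))\kappa_{d-1}/n$. By Fubini's theorem and Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:facet-lower}
\frac{f_{d-1}(\cH_t)}n\ge\frac{2\pi^{d/2}}{\Gamma(d/2)}\cdot\frac{2^{d-1}\Gamma(d/2)}{\sqrt{\pi d}}-o_\P(1)=c_d-o_\P(1).
\end{equation}

\emph{Step 2: a formula for the mean.}
Let $f'$ be the number of facets whose outer unit normal $\nu$ satisfies $h_t(\nu)\ge m_t-K$. With probability tending to $1$, $h_t$ is $2t$-Lipschitz. Apply Lemma~\ref{lem:lower} with $x=K-1$ on a $t^{-2}$-net of $\Sp$. Since $K/\log t\to\infty$, a union bound gives $\P(f'=f_{d-1}(\cH_t))\to1$.

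The following Gaussian computation is classical for independent points; compare~\cite{raynaud}. Condition on the genealogy, and fix $F=\{u_1,\dots,u_d\}\subseteq\cN_t$. Regress all positions on the vectors $X_{u_i}(t)-X_{u_1}(t)$. The regression coefficients are scalars. The residuals are independent of these vectors, and their joint law is rotation invariant. Hence the projections of all particles onto either unit normal to $F$ have the law of one-dimensional BBM, conditioned on $x_{u_1}(t)=\dots=x_{u_d}(t)$. The density at $0$ of the differences is $(2\pi)^{-(d-1)/2}\Gamma_F^{-1/2}$. Therefore
\begin{equation}\label{eq:KR}
\E f'\le2(2\pi)^{(d-1)/2}\,\E\sum_{F\subseteq\cN_t,\,|F|=d}\sqrt{\Gamma_F}\;\tau_F,
\end{equation}
where, with the probability also conditioned on the genealogy,
\[
\tau_F:=\int_{m_t-K}^\infty\varphi_F(x,\dots,x)\,\P\big(M_t\le x\mid x_u(t)=x\text{ for all }u\in F\big)\,\ud x.
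\]

\emph{Step 3: vertices in distinct families.}
Consider the sets $F$ whose members have distinct ancestors at time $s$. We have $\Gamma_F=d\prod_{i=1}^{d-1}\mu_i$, where the $\mu_i$ are the non-zero eigenvalues of the covariance matrix of the positions minus their average. Every difference has variance at most $2t$, so $\sum_i\mu_i\le(d-1)t$. Thus $\Gamma_F\le d\,t^{d-1}$.

Condition on $\cF_s$, and sum over the choice of one particle in each of $d$ given families. Each of these families contributes the density of its maximum, and every other family contributes its distribution function. So the mean of $\sum_F\tau_F$ over these sets is $T(d,\ell)$. By Lemma~\ref{lem:ties}, their contribution to~\eqref{eq:KR} is at most
\[
2(2\pi)^{(d-1)/2}\sqrt d\,n\,\big(2^{(d-1)/2}/d+o(1)\big)=(c_d+o(1))\,n.
\]

\emph{Step 4: the other facets.}
Suppose now that two members of $F$ have the same ancestor at time $s$. Partition $F$ into $F_1,\dots,F_k$ according to the ancestor at time $t-1$. Choose a spanning tree on each $F_i$, and join these trees by $k-1$ further edges. The difference along each further edge has variance at most $2t$. If $k=d$, one of them can be chosen with variance at most $2\ell$. Whether or not $k=d$, Fischer's determinant inequality gives
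\[
\Gamma_F\le C\ell\,t^{d-2}\prod_{i=1}^k\Gamma_{F_i}.
\]
Condition on $\cF_{t-1}$. Inside the $k$ families that meet $F$, drop the requirement that the other particles lie below $x$, and apply Lemma~\ref{lem:unit} to each family. By Lemma~\ref{lem:ties}, the contribution to~\eqref{eq:KR} is at most
\[
C\sqrt\ell\,t^{(d-2)/2}\sum_{k=1}^dT(k,1)\le Cn\,K^{d/2}\sqrt{\ell/t}=o(n).
\]

We have shown that $\limsup\E[f'/n]\le c_d$. By~\eqref{eq:facet-lower} and bounded convergence, $\E[(c_d-f'/n)^+]\to0$. Hence $f'/n\to c_d$ in $L^1$, which proves the theorem.
\end{proof}

\appendix

\section{Two constants for the limit process}

Call $v$ a \emph{vertex} of $\eta$ if $d$ of the affine functions defining $\eta$ attain the maximum at $v$.

\begin{lemma}\label{lem:poisson}
The mean number of vertices of $\eta$ per unit volume is $2^{d-1}\Gamma(d/2)/\sqrt{\pi d}$. Moreover,
\[
\E\inf_v\eta(v)=\frac1{\sqrt2}\Big(\gamma-\sum_{j=2}^d\frac1j\Big).
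\]
\end{lemma}

\begin{proof}
Apply the multivariate Mecke formula to $d$-tuples of Poisson points, and substitute $x_i=a-v^\top y_i$. The Jacobian is $\nabla(y):=|\det(y_2-y_1,\dots,y_d-y_1)|$. The mean number of points with $x+v^\top y>a$ is $\mu=\re^{-\sqrt2a+\|v\|^2}$, and
\[
\re^{-\sqrt2(a-v^\top y)}\,\P(G\in\ud y)=\mu\,\P(G+\sqrt2v\in\ud y).
\]
Write $y_i=\xi_i+\sqrt2v$. In the coordinates $(v,\mu,\xi_1,\dots,\xi_d)$, the vertices thus have intensity
\begin{equation}\label{eq:mecke}
\frac{2^{(d-1)/2}}d\,\ud v\ \frac{\mu^{d-1}\re^{-\mu}}{(d-1)!}\,\ud\mu\ \nabla(\xi)\prod_{i=1}^d\P(G\in\ud\xi_i).
\end{equation}
For independent standard Gaussian $\xi_i$, the variable $\nabla(\xi)$ is distributed as $\sqrt d$ times the absolute determinant of a standard Gaussian matrix of order $d-1$. So
\[
\E\nabla=\sqrt{d/\pi}\;2^{(d-1)/2}\Gamma(d/2),\qquad\E\nabla^2=d!.
\]
The first assertion follows.

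Almost surely, $\eta$ attains its infimum at the unique vertex for which $0\in\hull\{y_i\}$, that is, for which $U:=-\sqrt2v\in\hull\{\xi_i\}$. By~\eqref{eq:mecke}, this vertex has the following law. The $\xi_i$ are Gaussian, reweighted by $\nabla^2/d!$. Given them, $U$ is uniform in their simplex. The variable $\mu$ is independent, with the Gamma law of shape $d$. The value of the infimum is
\[
a=2^{-1/2}\big(\tfrac12\|U\|^2-\log\mu\big).
\]

Let $\bar\xi$ be the average of the $\xi_i$. Then
\[
\E[\|U\|^2\mid\xi]=\|\bar\xi\|^2+\frac1{d(d+1)}\sum_i\|\xi_i-\bar\xi\|^2.
\]
The reweighting does not affect $\bar\xi$, so $\E\|\bar\xi\|^2=(d-1)/d$. Before reweighting, the centred configuration is a standard Gaussian vector of dimension $(d-1)^2$, and the weight is homogeneous of degree $2(d-1)$ in it. Hence the last sum has mean $(d-1)^2+2(d-1)=d^2-1$. This gives $\frac12\E\|U\|^2=1-1/d$. Since $\E\log\mu=\sum_{j=1}^{d-1}1/j-\gamma$, the second assertion follows.
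\end{proof}

\section{The convex hull of the trajectories}\label{sec:traj}

Let $\cH_t^\circ:=\hull\{X_u(r):r\le t,\ u\in\cN_r\}$.

\begin{theorem}
There is a constant $C_\circ\in[C_*,\infty)$, not depending on $d$, such that Theorems~\ref{thm:diam} and~\ref{thm:vol} hold for $\cH_t^\circ$, with $C_\circ$ in place of $C_*$ in the definitions of $\cZ$ and $\Xi$.
\end{theorem}

\begin{proof}
We first prove (K2) for $M_t^\circ:=\sup_{r\le t}M_r$. Following one line of descent from the first passage above $x$ shows that, for every $T$,
\[
\P\Big(\sup_{r\le T}M_r>x\Big)\le2\P(M_T>x).
\]
So~\eqref{eq:tail-upper} holds for $M_t^\circ$. Since $m_t-m_{t-L}\ge L/3$ for $t-L\ge1$, it also follows that, for $x\ge0$,
\begin{equation}\label{eq:early}
\P(M_{t-L}^\circ>m_t+x)\le C\re^{-cL}(1+x)\re^{-\sqrt2x-x^2/(4t)}.
\end{equation}

For fixed $L$, the function $(T,x)\mapsto\P(\sup_{T\le r\le T+L}M_r>x)$ solves the F--KPP equation. Its initial datum $\P(M_L^\circ>x)$ equals $1$ for $x<0$ and has a Gaussian upper tail. Bramson's estimate~\cite[Proposition~8.3]{bramson} covers such data. It gives~\eqref{eq:tail-sharp} for $\sup_{t-L\le r\le t}M_r$, with some constant $C_L$ in place of $C_*$. The $C_L$ are non-decreasing and lie in $[C_*,2C_*]$. By~\eqref{eq:early}, the asymptotic formula~\eqref{eq:tail-sharp} holds for $M_t^\circ$ with $C_\circ:=\lim_LC_L$.

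Consequently, Lemma~\ref{lem:tail} holds for $M_\ell^\circ$ with $q$ multiplied by $C_\circ/C_*$. Redefine $H_w$ and $H_w^\theta$ by maximizing over the trajectories of the family of $w$ during $[s,t]$. Lemma~\ref{lem:good} applies to all points of these trajectories, and it shows that points visited before time $s$ have norm less than $m_t-K$. The lower tail bound of Lemma~\ref{lem:lower} persists because $\cH_t\subseteq\cH_t^\circ$. Theorem~\ref{thm:one} and Proposition~\ref{prop:Q} do not involve the heights and are unaffected. The proofs of Theorems~\ref{thm:approx}, \ref{thm:diam}, \ref{thm:local} and~\ref{thm:vol} therefore apply as written, with the factor $C_\circ/C_*$ in~\eqref{eq:H} and~\eqref{eq:fdd}.
\end{proof}

\end{document}
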